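# The integrability threshold for the stability of stratification in the Stokes transport system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Stokes transport system near a linear stable stratification, in an infinite channel with stress-free walls. In periodic channels such states are known to be asymptotically stable in Sobolev spaces. We show that this fails without periodicity, even with an arbitrary loss of derivatives. For every $m\ge3$, a generic $H^m$ perturbation, however small, has unbounded $H^2$ and $C^2$ norms. The energy space is the exact threshold: perturbations that are small in $W^{m,p}$, with $m$ large, are asymptotically stable if $p<2$ and unstable if $p\geq 2$. If $p>3$, the density gradient of a generic solution is unbounded and its stratification degenerates. The instability is caused by long waves, which shear short waves out of the range where buoyancy damps them.

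## 1. Introduction

Let $\Omega=\mathbb R\times(0,\pi)$. The Stokes transport system with stress-free walls is

$$
\rho_t+u\cdot\nabla\rho=0,\qquad -\Delta u+\nabla\Pi=-\rho e_2,\qquad \nabla\cdot u=0,\qquad u_2=\partial_2u_1=0\ \text{ on }\partial\Omega, \tag{1.1}
$$

with zero net flux along the channel. The density $\rho_s=-x_2$ is a stably stratified steady state. The perturbation $\theta=\rho-\rho_s$ solves

$$
\theta_t+u\cdot\nabla\theta=u_2,\qquad u=U[\theta]:=\nabla^\perp\Psi,\qquad \Delta^2\Psi=\partial_1\theta,\qquad \Psi=\Delta\Psi=0\ \text{ on }\partial\Omega. \tag{1.2}
$$

We identify $\theta$ with its odd, $2\pi$-periodic extension in $x_2$, and denote by $X^{m,p}$ the space of functions in $W^{m,p}(\mathbb R\times\mathbb T)$ that are odd in $x_2$. The potential energy of the perturbation is $\frac12\|\theta\|_{L^2}^2$. It is nonincreasing in time.

In a periodic channel with no-slip walls, Dalibard, Guillod and Leblond [5] proved asymptotic stability for small $H^6$ perturbations vanishing to first order on the walls. Park [15] lowered the regularity to $H^4$ by working directly with the potential energy. In his theorem the $H^4$ norm stays comparable to its initial value. For the viscous Boussinesq equations with stress-free walls, see Jang and Kim [12] in the periodic case, and Dong and Sun [6] for integrable perturbations in an infinite channel.

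For the incompressible porous media equation (IPM), the theory that began with [7] has reached the sharp Sobolev regularity [4, 1]. In the whole plane, $\rho_s$ is stable for IPM under small $H^s$ perturbations, $s>2$ [3]; see also [14]. It is therefore natural to expect that a small, smooth perturbation of finite energy also remains small for the Stokes transport system, whose velocity is two derivatives smoother. We show that this is false.

### 1.1. Main results

Bounded data give unique global solutions (Lemma 2.1). We say that a property holds for *generic* data if it holds on a dense $G_\delta$ set. Every neighborhood of $0$ then contains such data.

**Theorem 1.1.** *Let $m\ge3$, $1<p<\infty$ and $1\le q\le\infty$. For generic $\theta_0\in X^{m,p}$, the solution of (1.2) has the following properties.*

*(a) If $p\ge2$, then*
$$
\limsup_{t\to\infty}t^{-\beta}\|\partial_2^r\theta(t)\|_{L^q}=\infty\qquad\text{for all }2\le r\le m\text{ and }\beta<\frac{2r-3}{8}.
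$$

*(b) If $p>3$, then*
$$
\limsup_{t\to\infty}\|\partial_2\rho(t)\|_{L^\infty}=\infty\qquad\text{and}\qquad\limsup_{t\to\infty}\ \sup_\Omega\partial_2\rho(t)\ge0 .
$$

*(c) For every $p$,*
$$
\limsup_{t\to\infty}t^{-\beta}\|\theta(t)\|_{W^{m,p}}=\infty\qquad\text{for all }\beta<\frac{m(p-1)}{2p}.
$$

The condition $p\ge2$ in (a) is optimal if $m$ is allowed to be arbitrarily large.

**Theorem 1.2.** *Let $1\le p<2$, $0<\delta<\frac1p-\frac12$ and $s\in\mathbb N$. There exist $m\in\mathbb N$ and $\epsilon_0,C>0$ such that if $\epsilon:=\|\theta_0\|_{X^{m,p}}\le\epsilon_0$, then for all $t\geq0$*
$$
\|\theta(t)\|_{H^s}\le C\epsilon,\qquad \|\partial_1^j\theta(t)\|_{H^6}\le C\epsilon(1+t)^{-(j+\delta)/2}\quad(0\le j\le3).
$$

The instability also has a consequence for periodic channels.

**Corollary 1.3.** *For all $m\geq 3$ and $\epsilon,N>0$, there are a period $L$ and a smooth odd datum on $(\mathbb R/L\mathbb Z)\times\mathbb T$ such that $\|\theta_0\|_{H^m}<\epsilon$ and $\|\theta(t)\|_{H^2}>N$ for some $t>0$.*

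**Remark 1.4.** By Theorem 1.1(a) with $p=2$, the analogue of the Sobolev stability theorems of [5, 15] is false for (1.1), whatever loss of derivatives is allowed down to $H^2$. By Corollary 1.3, no such theorem for stress-free periodic channels can be uniform in the period. By part (c), the loss of derivatives in Theorem 1.2 is necessary when $p>1$.

**Remark 1.5.** Three questions are not settled here. Part (b) shows that the stratification becomes arbitrarily close to neutral, but we do not prove that it overturns. We do not know whether the Lipschitz norm is stable for $2\le p\le3$. Finally, our proofs use the stress-free condition, and the no-slip case remains open.

### 1.2. A sketch of the proof

The following discussion is heuristic. In the linearized equation, the Fourier mode $(k,n)$ decays at the rate $k^2/(k^2+n^2)^2$. A wave of length $L\gg1$ and amplitude $L^{-\alpha}$ is small in $W^{m,p}$ for every $m$, provided $\alpha>1/p$. It lives for a time $L^2$, during which it produces a horizontal shear of rate $L^{-1-\alpha}$. A sum of such waves over dyadic $L$ therefore accumulates the strain
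$$
\Theta(t)\approx t^\gamma,\qquad\gamma=\frac{1-\alpha}2 .
$$

Now add a short wave of horizontal frequency $k$. By the Kelvin–Orr mechanism, its vertical frequency at time $t$ is $k\Theta(t)$. Its total damping up to time $T$ is thus
$$
\frac1{k^2}\int_0^T\frac{dt}{(1+\Theta(t))^4}. \tag{1.3}
$$
The critical exponent is $\gamma=1/4$, which corresponds to $p=2$. If $\gamma$ is close to $1/4$, then (1.3) is small when $k$ is a tiny power of $T$. Such a wave costs almost nothing in $H^m$, yet it reaches a vertical frequency of nearly $T^{1/4}$. For IPM the fourth power in (1.3) is replaced by a square, and this mechanism does not operate at finite energy.

To justify the picture, we compare the true solution with an approximate one through a relative potential energy. This comparison needs no bounds on derivatives of the true solution. The short wave is carried by a filament of vertical thickness $1/\Theta$, which keeps its interaction with the error small.

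Several tools are borrowed. The relative energy is a time-dependent version of the available potential energy [11], whose coercivity is central in [15]; its use for weak–strong estimates is in the spirit of [8]. High-order approximate solutions go back to Grenier [9]. The passage from finite-time growth to generic growth is the usual Baire argument, as in [10]. For Theorem 1.2 we combine time-dependent Fourier weights, as in [2], with the interpolation scheme of [7].

### 1.3. Organization of the paper

Section 2 treats bounded solutions and the relative energy. Theorem 1.1 and Corollary 1.3 are proved in Section 3, and Theorem 1.2 in Section 4.

### 1.4. Notation

We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. We set $X^\infty=\bigcap_mX^{m,2}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

## 2. Preparation: bounded solutions and relative energy

### 2.1. Bounded solutions

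The following facts are standard; see [13] for the no-slip case.

**Lemma 2.1.** *Every bounded datum gives a unique global bounded solution of (1.1), and $X^{m,2}$ regularity is propagated for $m\geq3$. If continuous data $\theta_0^n$ are uniformly bounded and converge locally uniformly to $\theta_0$, then $\theta^n(t)\to\theta(t)$ locally uniformly for every $t$.*

*Proof.* We have $u(x)=\int_\Omega\mathcal K(x,y)\rho(y)\,dy$. The kernel has a logarithmic singularity, decays exponentially, and satisfies $|\nabla\mathcal K|\lesssim|x-y|^{-1}e^{-|x-y|/2}$. Hence $\|u\|_{W^{1,\infty}}\lesssim\|\rho_0\|_{L^\infty}$, and the flow solves
$$
\partial_tX(t,a)=\int_\Omega\mathcal K\big(X(t,a),X(t,a')\big)\rho_0(a')\,da'.
$$
The right side is Lipschitz, in the supremum norm, on area-preserving maps. This gives existence and uniqueness. Sobolev regularity follows from the Lipschitz bound and the usual commutator estimates. For the last claim, the flows $X^n$ and their inverses are equicontinuous on bounded time intervals. Every limit solves the equation above with datum $\rho_0$, so uniqueness applies. ∎

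### 2.2. Relative potential energy

**Lemma 2.2.** *Let $\bar\theta,P\in C^1([0,T];X^\infty)$, $\bar u=U[\bar\theta]$ and $\rho^a=\rho_s+\bar\theta+P$. Suppose that*
$$
\partial_t\rho^a+\bar u\cdot\nabla\rho^a=f,\qquad M^{-1}\le-\partial_2\rho^a\le M,\qquad \Big|\int_\Omega P\,\partial_1\varphi\Big|\le g(t)\|\varphi\|_{H^2}\quad\text{for all }\varphi\in H^2(\Omega).
$$
*Set*
$$
\mathfrak a(t)=\|\partial_2\bar u_2\|_{L^\infty}+\|\partial_1\rho^a\|_{L^\infty}\|\partial_2\bar u_1\|_{L^\infty}+\sup_{x_1}\int_0^\pi|\partial_1\rho^a|^2dx_2+\|f\|_{L^2}.
$$
*Then the solution of (1.1) with $\rho(0)=\rho^a(0)$ satisfies*
$$
\|\rho(T)-\rho^a(T)\|_{L^2}^2\le C_M\exp\Big(C_M\int_0^T\mathfrak a\,dt\Big)\int_0^T\big(g^2+\|f\|_{L^2}\big)\,dt .
$$

*Proof.* Both densities take values in $[-\pi,0]$. For $r$ in this interval, define the level curve $\eta$ by $\rho^a(t,x_1,\eta(t,x_1,r))=r$. Put
$$
E(t)=\int_\Omega\int_{\rho^a(t,x)}^{\rho(t,x)}\big(x_2-\eta(t,x_1,r)\big)\,dr\,dx .
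$$
Since $-\partial_r\eta\in[M^{-1},M]$, we have $E\approx\|\rho-\rho^a\|_{L^2}^2$. Let $I(x_1,r)$ be the set of $x_2$ for which $r$ lies between $\rho^a(x)$ and $\rho(x)$. By Fubini's theorem,
$$
E=\iint\int_{I}|x_2-\eta|\,dx_2\,dr\,dx_1\ge\frac14\iint|I|^2\,dr\,dx_1. \tag{2.1}
$$

Let $\omega=-\partial_2\rho^a$ and $\mathbf n=(-\partial_1\eta,1)$. On the level curve,
$$
\partial_1\eta=\partial_1\rho^a/\omega,\qquad\partial_t\eta=\bar u\cdot\mathbf n+f/\omega.
$$
The density $\rho$ is transported by the divergence-free field $u$, and the integrand of $E$ vanishes at $r=\rho^a$. Writing $v=u-\bar u$, we obtain
$$
E'=\int_\Omega\int_{\rho^a}^{\rho}\Big[v_2-v_1\partial_1\eta+\big(\bar u(x)-\bar u(x_1,\eta)\big)\cdot\mathbf n-\frac f\omega(x_1,\eta)\Big]dr\,dx. \tag{2.2}
$$

We estimate the four terms in order. Write $v=\nabla^\perp\varphi$. Then $\Delta^2\varphi=\partial_1(\theta-\bar\theta)$ and $\|\varphi\|_{H^2}\approx\|\Delta\varphi\|_{L^2}$. The first term is
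$$
\int(\theta-\bar\theta-P)\,\partial_1\varphi\le-\|\Delta\varphi\|_{L^2}^2+Cg\|\Delta\varphi\|_{L^2}.
$$
Since $\varphi$ vanishes on both walls, $\sup_{x_2}|v_1|\le\int_0^\pi|\partial_2^2\varphi|\,dx_2$. By (2.1) and the Cauchy–Schwarz inequality, the second term is at most
$$
\iint|I|\,|\partial_1\eta|\sup_{x_2}|v_1|\,dr\,dx_1\lesssim E^{1/2}\Big(\sup_{x_1}\int_0^\pi|\partial_1\rho^a|^2dx_2\Big)^{1/2}\|\Delta\varphi\|_{L^2}.
$$
The third term is $\lesssim\mathfrak aE$ by the mean value theorem. By (2.1), the fourth is $\lesssim\|f\|_{L^2}E^{1/2}\le\|f\|_{L^2}(1+E)$.

Young's inequality now gives $E'\lesssim\mathfrak aE+g^2+\|f\|_{L^2}$. Since $E(0)=0$, Grönwall's lemma finishes the proof. ∎

## 3. Instability

Fix $\alpha\in(0,1)$ and $\kappa\in(0,\frac14)$. For a large time $T$, set
$$
\gamma=\frac{1-\alpha}2,\qquad\lambda=T^\kappa,\qquad R(t)=\lambda+\sqrt t .
$$
In this section $0\le t\le T$. Implicit constants do not depend on $t$ or $T$. The symbol $o(1)$ refers to the limit $T\to\infty$ and is uniform in $t$ and $x$. We will repeatedly use
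$$
\int_0^\infty R^{-2-\alpha}dt\lesssim\lambda^{-\alpha}. \tag{3.1}
$$

### 3.1. The long waves

Fix a nonzero $h\in C_c^\infty((\frac12,1))$ with $h\ge0$, and let $\ell(k)=k^2/(1+k^2)^2$. Define
$$
\theta^{(1)}(t,x)=\sin x_2\sum_{L\in2^{\mathbb N}\cap[\lambda,T]}L^{-\alpha}\int h(\xi)\,e^{-t\ell(\xi/L)}\sin\frac{\xi x_1}{L}\,d\xi .
$$
This function solves the linearized equation $\partial_t\theta=U_2[\theta]$. Each integral is a Schwartz function of $x_1/L$, with seminorms $\lesssim e^{-ct/L^2}$. In particular,
$$
\|\theta^{(1)}(0)\|_{W^{m,p}}\lesssim\lambda^{1/p-\alpha}\qquad\text{if }\alpha>1/p. \tag{3.2}
$$
The shear on the line $x_1=0$ is $\partial_2U_1[\theta^{(1)}](t,0,x_2)=\sigma(t)\sin x_2$, where
$$
\sigma(t)=\sum_LL^{-1-\alpha}\int\frac{\xi h(\xi)}{(1+\xi^2/L^2)^2}\,e^{-t\ell(\xi/L)}d\xi\approx R^{-1-\alpha}.
$$
Put $\Theta(t)=\int_0^t\sigma$ and $\Lambda=1+\Theta$. Then
$$
\Lambda\lesssim R^{1-\alpha},\qquad \Lambda\approx\Theta\approx t^\gamma\quad\text{for }\lambda^2\le t\le T. \tag{3.3}
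$$

**Lemma 3.1.** *For every $K$ there is $\bar\theta\in C^1([0,T];X^\infty)$ with $\bar\theta(0)=\theta^{(1)}(0)$ and the following properties. With $\bar u=U[\bar\theta]$ and $f=\partial_t\bar\theta+\bar u\cdot\nabla\bar\theta-\bar u_2$,*
$$
\int_0^T\|f\|_{L^2}\,dt\lesssim T^{-K},\qquad\partial_2\bar u_1(t,0,x_2)=\sigma(t)\big(\sin x_2+o(1)\big).
$$
*Moreover, for all $i,l\ge0$,*
$$
|\partial_1^i\partial_2^l\bar\theta|\lesssim R^{-\alpha-i},\qquad|\partial_1^i\partial_2^l\bar u_1|\lesssim R^{-1-\alpha-i},\qquad|\partial_1^i\partial_2^l\bar u_2|\lesssim R^{-2-\alpha-i}. \tag{3.4}
$$

*Proof.* For $j\ge2$, define $\theta^{(j)}$ by
$$
\partial_t\theta^{(j)}-U_2[\theta^{(j)}]=F_j:=-\sum_{j'+j''=j}U[\theta^{(j')}]\cdot\nabla\theta^{(j'')},\qquad\theta^{(j)}(0)=0 .
$$
Each $\theta^{(j)}$ is a sine polynomial of degree at most $j$ in $x_2$, with horizontal frequencies of size at most $j/\lambda$. On such functions the following hold in every $L^q$:

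- $\partial_2$ is bounded;
- $U_1$ and $U_2$ are $\partial_1$ and $\partial_1^2$, respectively, composed with bounded operators;
- $\|\partial_1^ie^{tU_2}\|_{L^q\to L^q}\lesssim R(t)^{-i}$.

The last bound holds because, on each vertical mode, the symbol is $R^{-i}$ times a bump function adapted to the frequency scale $1/R$.

Let $\mu=\lambda^{-\alpha}\log\lambda$. We claim that
$$
\|\partial_1^i\theta^{(j)}\|_{L^q}\lesssim B\mu^{j-1}R^{-i}\qquad\text{for }(q,B)=(1/\alpha,\log\lambda)\text{ and }(q,B)=(2,T). \tag{3.5}
$$
For $j=1$, this follows by summing $L^{1/q-\alpha-i}e^{-ct/L^2}$ over $L$. The case $q=1/\alpha$ and the Gagliardo–Nirenberg inequality in $x_1$ give
$$
\|\partial_1^i\theta^{(j)}\|_{L^\infty}\lesssim\mu^{j-1}(\log\lambda)\,R^{-\alpha-i}. \tag{3.6}
$$
Assume (3.5) for indices less than $j$. Every term of $F_j$ carries two horizontal derivatives, so
$$
\|\partial_1^iF_j\|_{L^q}\lesssim B\mu^{j-2}(\log\lambda)R^{-2-\alpha-i}.
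$$
In Duhamel's formula, put $\partial_1^i$ on the semigroup over $[0,t/2]$ and on $F_j$ over $[t/2,t]$. With (3.1), this gives (3.5) for $j$.

Take $\bar\theta=\sum_{j\le J}\theta^{(j)}$. The function $\theta^{(1)}$ satisfies (3.6) without the logarithm, and $\mu\log\lambda=o(1)$. This proves (3.4) and the formula for $\partial_2\bar u_1$. Finally, $f$ is the sum of the products with $j',j''\le J<j'+j''$. Hence $\int_0^T\|f\|_{L^2}dt\lesssim T\mu^{J}$, which is $\lesssim T^{-K}$ for large $J$. ∎

### 3.2. The flow of the long waves

Let $X(t,\cdot)$ be the flow of $\bar u$ and $b=(b_1,b_2)$ its inverse. Set $Q=[-1,1]\times[1,2]$ and $Q_t=X(t,Q)$.

**Lemma 3.2.** *For $i+l\ge1$ we have $|\partial_1^i\partial_2^lb|\lesssim\Lambda^l$. On $Q_t$,*
$$
\partial_1b_1=1+o(1),\qquad\partial_2b_1=-\Theta\sin b_2+o(\Lambda). \tag{3.7}
$$
*Every vertical section of $Q_t$ has measure $\lesssim1/\Lambda$.*

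*Proof.* Let $M_{i,l}=\sup_{t,x}\Lambda^{-l}|\partial_1^i\partial_2^lb|$. We argue by induction on $n=i+l$. Apply $\partial_1^i\partial_2^l$ to $\partial_tb+\bar u\cdot\nabla b=0$, and consider the term in which $\partial_1^{i'}\partial_2^{l'}$ falls on $\bar u$, with $(i',l')\ne(0,0)$.

For $\bar u_1$ with $i'=0$, this term is $\lesssim\Lambda'\Lambda^{l-1}M_{i+1,l-l'}$. By (3.4) and $\Lambda\lesssim R$, every other term is bounded by $R^{-2-\alpha}\Lambda^l$ times some $M_{i'',l''}$ with $i''+l''\le n$. Integrating along trajectories and using the induction hypothesis gives
$$
M_{i,l}\lesssim1+M_{i+1,l-1}+\lambda^{-\alpha}\max_{i''+l''=n}M_{i'',l''},
$$
where the middle term is absent if $l=0$. Iterating in $l$ and absorbing the last term proves the derivative bounds.

The same equations give, along trajectories,
$$
\frac d{dt}\partial_1b_1=O(R^{-2-\alpha}),\qquad\frac d{dt}\partial_2b_1=-\partial_2\bar u_1\,\partial_1b_1+O(R^{-2-\alpha}\Lambda).
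$$
For $a\in Q$, (3.4) yields $|X_1|\lesssim\Lambda=o(R)$ and $X_2=a_2+o(1)$. Therefore $\partial_2\bar u_1(t,X)=\sigma(\sin a_2+o(1))$, and (3.7) follows.

The last claim is trivial if $\Theta\le1$. If $\Theta\ge1$, then $\partial X_1/\partial a_2=-(\partial_2b_1)\circ X\gtrsim\Lambda$ on $Q$. Thus $b_1$ is injective on each vertical section of $Q_t$. On that section $|\partial_2b_1|\gtrsim\Lambda$ and $|b_1|\le1$, which gives the claim. ∎

### 3.3. The short wave

Fix $\delta\in(0,1)$ and $N\ge1$. Choose a smooth $2\pi$-periodic function $w$ of mean zero such that $w'\ge-1$, $w'=-1$ on some interval, and $w'=N$ on another. Choose $\chi_0\in C_c^\infty(\operatorname{int}Q)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on a rectangle $Q'$. Put $\chi(a)=\chi_0(a)/\sin a_2$.

For an amplitude $A>0$ and a frequency $k\in[\lambda,T]$, let
$$
P(t,x)=A\,\chi(b)\,w(kb_1).
$$
The function $P$ is transported by $\bar u$, and
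$$
\|P(0)\|_{W^{m,p}}\lesssim Ak^m. \tag{3.8}
$$
We call $G$ a *symbol* if it is supported in $Q_t$ and $|\partial_1^i\partial_2^lG|\lesssim\Lambda^l$ for all $i,l$. By Lemma 3.2, $\chi(b)$ is a symbol.

**Lemma 3.3.** *Let $G$ be a symbol and $W$ a smooth periodic function of mean zero. If $\Theta(t)\ge1$, then for all $r$ and $K$,*
$$
G\,W(kb_1)=\partial_2^rZ+O(T^{-K}),\qquad|Z|\lesssim(k\Lambda)^{-r}, \tag{3.9}
$$
*where both terms on the right are supported in $Q_t$. Moreover, for all $t\le T$,*
$$
\Big|\int_\Omega P\,\partial_1\varphi\Big|\lesssim\frac{A}{k\Lambda^2}\|\varphi\|_{H^2}. \tag{3.10}
$$

*Proof.* Suppose $\Theta\geq1$, and let $W_1$ be the primitive of $W$ with mean zero. By Lemma 3.2, $G_1=\Lambda G/\partial_2b_1$ and $\Lambda^{-1}\partial_2G_1$ are symbols. Also,
$$
G\,W(kb_1)=\frac1{k\Lambda}\partial_2\big(G_1W_1(kb_1)\big)-\frac1k\big(\Lambda^{-1}\partial_2G_1\big)W_1(kb_1).
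$$
We apply this identity repeatedly to both terms on the right. Since $k\ge T^\kappa$, finitely many steps give (3.9).

The function $\partial_1P/(Ak)$ is a sum of two terms of the form $G\,W(kb_1)$, and $Q_t$ has area $2$. So (3.9) with $r=2$ gives (3.10) when $\Theta\ge1$.

If $\Theta\le1$, we use $\partial_1b_1\approx1$ and argue in the same way with $\partial_1$ in place of $\partial_2$. We obtain $P=A\partial_1Z+O(AT^{-K})$ with $|Z|\lesssim1/k$, which again gives (3.10). ∎

### 3.4. Analysis of the energy

**Proposition 3.4.** *Suppose that $A\ge T^{-C}$ for some fixed $C$, and that*
$$
\lambda^2\,T^{(\frac12-2\gamma)_+}\le k\le T,\qquad Ak\,\Theta(T)\le1-\delta,\qquad(Ak)^2\,T^{1-\gamma}\le1. \tag{3.11}
$$
*Let $\theta$ solve (1.2) with $\theta_0=\theta^{(1)}(0)+P(0)$. Then, for large $T$,*
$$
\|\partial_2^r\theta(T)\|_{L^q}\gtrsim A(kT^\gamma)^r\qquad(r\ge1,\ 1\le q\le\infty). \tag{3.12}
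$$
*If $Ak\Theta(T)=1-\delta$, then in addition*
$$
\sup_\Omega\partial_2\rho(T)\ge-2\delta,\qquad\inf_\Omega\partial_2\rho(T)\le-(1-\delta)N. \tag{3.13}
$$

*Proof.* Take $K=2C+1$ in Lemma 3.1, and set $\rho^a=\rho_s+\bar\theta+P$. Then $\partial_t\rho^a+\bar u\cdot\nabla\rho^a=f$. Since $Ak\Lambda\lesssim1$, the estimates (3.4) and (3.7) give
$$
-\partial_2\rho^a=1+Ak\,\Theta(t)\,\chi_0(b)\,w'(kb_1)+o(1). \tag{3.14}
$$
The right side lies between $\delta/2$ and a constant. So Lemma 2.2 applies, with $g\approx A/(k\Lambda^2)$.

We have $|\partial_1P|\lesssim Ak$, and the vertical sections of the support of $P$ have measure $\lesssim1/\Lambda$. Hence
$$
\mathfrak a\lesssim R^{-2-\alpha}+Ak\,\sigma+\frac{(Ak)^2}{\Lambda}+\|f\|_{L^2}.
$$
By (3.1), (3.3) and (3.11), $\int_0^T\mathfrak a\,dt\lesssim1$. Moreover,
$$
\int_0^Tg^2dt\lesssim\frac{A^2}{k^2}\Big(\lambda^2+T^{(1-4\gamma)_+}\log T\Big)=o(A^2).
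$$
We conclude that
$$
\|\theta(T)-\bar\theta(T)-P(T)\|_{L^2}=o(A). \tag{3.15}
$$

Let $\zeta=P(T)/A$. The flow preserves area, so $\|\zeta\|_{L^2}\approx1$. Using (3.9) with large $r$ and $K$, together with (3.4), we find $\int\bar\theta(T)\zeta=o(A)$. Thus (3.15) gives $\int\theta(T)\zeta\gtrsim A$.

Now write $\zeta$ as in (3.9), with the given $r$ and with $K>C$. Since $|\theta|\le\pi$, the remainder contributes $o(A)$. Therefore
$$
A\lesssim\Big|\int Z\,\partial_2^r\theta(T)\Big|\lesssim(k\Lambda(T))^{-r}\|\partial_2^r\theta(T)\|_{L^q},
$$
which is (3.12).

For (3.13), test against $\zeta=\chi_1(b)z(kb_1)$ at time $T$. Here $\chi_1\ge0$ is supported in $Q'$, and $z\ge0$ is periodic and supported where $w'=-1$. Both functions are fixed, smooth and nonzero. Then $\int\zeta\approx1$ and $\|\partial_2\zeta\|_{L^2}\lesssim k\Lambda$. By (3.14) and (3.15),
$$
\int\partial_2\rho(T)\,\zeta=\int\partial_2\rho^a(T)\,\zeta+o(Ak\Lambda)=(-\delta+o(1))\int\zeta .
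$$
This proves the first inequality in (3.13). Choosing $z$ supported where $w'=N$ proves the second. ∎

### 3.5. Proof of Theorem 1.1

We first construct arbitrarily small data that produce the required growth at arbitrarily large times $T$. In each case below, $\kappa$ is fixed and sufficiently small, and (3.11) holds for large $T$. By (3.2) and (3.8), $\|\theta_0\|_{X^{m,p}}\to0$ as $T\to\infty$, provided $\alpha>1/p$ and $Ak^m\to0$.

**(a)** Let $p\ge2$. Take
$$
\alpha=\tfrac12+\kappa,\qquad\gamma=\tfrac14-\tfrac\kappa2,\qquad k=T^{3\kappa},\qquad Ak=T^{(\gamma-1)/2}.
$$
Then $Ak\Theta(T)\approx T^{(3\gamma-1)/2}\to0$, and $Ak^m\le T^{-3/8+3\kappa(m-1)}\to0$. By (3.12),
$$
\|\partial_2^r\theta(T)\|_{L^q}\gtrsim T^{r\gamma+(\gamma-1)/2}.
$$
As $\kappa\to0$, the exponent tends to $(2r-3)/8$.

**(b)** Let $p>3$. Take $\alpha\in(\frac1p,\frac13)$, so that $\gamma>\frac13$, and
$$
k=T^{2\kappa},\qquad Ak=(1-\delta)/\Theta(T).
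$$
Then $(Ak)^2T^{1-\gamma}\approx T^{1-3\gamma}\to0$, and $Ak^m\lesssim T^{-\gamma+2\kappa(m-1)}\to0$. We obtain (3.13), with $\delta$ and $N$ arbitrary.

**(c)** Let $p>1$. Take $\alpha\in(\frac1p,1)$, $k=T$ and $A=T^{-m-\kappa}$. Then
$$
\|\partial_2^m\theta(T)\|_{L^p}\gtrsim T^{m\gamma-\kappa}.
$$
As $\alpha\to1/p$ and $\kappa\to0$, the exponent tends to $m(p-1)/(2p)$.

We now pass to generic data. The conclusions of the theorem follow from membership in countably many sets of the form
$$
\mathcal O=\{\theta_0\in X^{m,p}:\ \mathcal J_t(\theta(t))>c\ \text{ for some }t>n\}.
$$
Here $\mathcal J_t$ is either a power of $t$ times one of the norms in the statement, or $\sup\partial_2\rho$ with $c=-1/n$. Each $\mathcal J_t$ is invariant under horizontal translations and lower semicontinuous under convergence in distributions. Since $X^{m,p}\subset C_b^1$, Lemma 2.1 shows that $\mathcal O$ is open.

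To prove density, fix $\theta_b\in X^{m,p}$. By the constructions above, $\mathcal O$ contains an element $\theta_*$ of arbitrarily small norm. As $y\to\infty$, the functions $\theta_b(\cdot+ye_1)+\theta_*$ converge to $\theta_*$ boundedly and locally uniformly. By Lemma 2.1 and lower semicontinuity, they belong to $\mathcal O$ for large $y$. Hence so does $\theta_b+\theta_*(\cdot-ye_1)$. Baire's theorem completes the proof. ∎

*Proof of Corollary 1.3.* Take the datum in (a), with $p=q=r=2$ and $T$ large. It is a Schwartz function of $x_1$. As $L\to\infty$, its $L$-periodizations converge to it boundedly and locally uniformly, and their $H^m$ norms over one period converge to its $H^m$ norm. Lemma 2.1 and lower semicontinuity give the result. ∎

## 4. Stability

Write $\xi=(k,n)\in\mathbb R\times(\mathbb Z\setminus\{0\})$ and $d(\xi)=|k|/|\xi|^2$. Then
$$
\hat u_1=\frac{kn}{|\xi|^4}\hat\theta,\qquad|\hat u_1|\le d|\hat\theta|,\qquad\hat u_2=-d^2\hat\theta .
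$$
We may assume $s\ge9+128/\delta$. Fix an integer $M\ge(s+1)/\delta$ and let $m=M+1$. Then $X^{m,p}\subset H^M$. Put
$$
\tau=1+t,\qquad\nu=\tau^{(1-\delta)/4},\qquad\mathcal W(t,\xi)=\big\langle(k,n/\nu)\big\rangle^M .
$$
We make the bootstrap assumptions
$$
\|\mathcal W\hat\theta\|_{L^2}\le\epsilon_1,\qquad\|\theta\|_{H^s}\le\epsilon_1,\qquad\|\partial_1^j\theta\|_{H^6}\le\epsilon_1\tau^{-(j+\delta)/2}\quad(0\le j\le3), \tag{4.1}
$$
where $\epsilon_1=C_0\epsilon\ll1$. Implicit constants below do not depend on $C_0$.

We record two consequences of (4.1). First, the inequality $\|g\|_{L^1_k}^2\lesssim\|g\|_{L^2_k}\|kg\|_{L^2_k}$ gives
$$
a_j:=\big\||\xi|^3k^j\hat\theta\big\|_{L^1}\lesssim\epsilon_1\tau^{-\frac14-\frac{j+\delta}2}\qquad(0\le j\le2). \tag{4.2}
$$
Second, if $|\xi|\ge\tau^{1/4}$, then $|\xi|/\nu\ge|\xi|^\delta$, and so $\mathcal W\ge|\xi|^{s+1}$. Splitting frequencies at $\tau^{1/4}$ yields
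$$
\|\theta\|_{H^{s+1}}\lesssim\epsilon_1\tau^{1/4}. \tag{4.3}
$$

### 4.1. Energy estimates

**Proposition 4.1.** *Under (4.1), $\|\mathcal W\hat\theta\|_{L^2}+\|\theta\|_{H^s}\lesssim\epsilon+\epsilon_1^{3/2}$.*

*Proof.* Let $\mathsf w$ be either $\mathcal W$ or $\langle\xi\rangle^s$. In the first case write $\tilde\xi=(k,n/\nu)$, and in the second $\tilde\xi=\xi$. Set $\mathcal N=\|\mathsf w\hat\theta\|_{L^2}$ and $\mathcal D=\|d\,\mathsf w\hat\theta\|_{L^2}$. Since $\partial_t\mathsf w\le0$ and $\nabla\cdot u=0$,
$$
\frac12\frac d{dt}\mathcal N^2+\mathcal D^2\lesssim\iint|\hat u(\zeta)\cdot\xi|\,|\hat\theta(\xi)|\,|\mathsf w(\xi+\zeta)-\mathsf w(\xi)|\,|(\mathsf w\hat\theta)(\xi+\zeta)|\,d\xi\,d\zeta .
$$
The integrals include sums over the vertical frequencies. We split the domain of integration into two regions.

*The region $|\tilde\xi|\le2|\tilde\zeta|$.* Here the difference of the weights is $\lesssim\mathsf w(\zeta)$. By Young's convolution inequality, $\hat u_1$ contributes $\lesssim a_1\mathcal D\mathcal N$. For $\hat u_2$, we use $|\zeta_1|\le|\zeta_1+k|+|k|$ and $|\xi+\zeta|\le2|\xi||\zeta|$ to get
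$$
d(\zeta)\lesssim|\xi|^2d(\xi+\zeta)+|k| .
$$
Its contribution is therefore $\lesssim a_0\mathcal D^2+a_1\mathcal D\mathcal N$. By (4.2), $a_0$ is small and $a_1^2\lesssim\epsilon_1^2\tau^{-3/2}$.

*The region $|\tilde\xi|>2|\tilde\zeta|$.* Here the difference of the weights is $\lesssim\mathsf w(\xi)|\tilde\zeta|/\langle\tilde\xi\rangle$.

If $\mathsf w=\mathcal W$, we use $|\hat u\cdot\xi|\le(|\hat u_1|+\nu|\hat u_2|)|\tilde\xi|$. The contribution is at most
$$
C\big\||\tilde\zeta|(|\hat u_1|+\nu|\hat u_2|)\big\|_{L^1}\mathcal N^2\lesssim\Big(\frac{a_1}\nu+\nu a_2\Big)\mathcal N^2\lesssim\epsilon_1\tau^{-1-\delta/4}\mathcal N^2 .
$$

If $\mathsf w=\langle\xi\rangle^s$, then $\hat u_2$ contributes $\lesssim a_2\mathcal N^2$. For $\hat u_1$, we use
$$
|k|\langle\xi\rangle^{s-1}\lesssim d(\xi)\langle\xi\rangle^s\langle\xi+\zeta\rangle.
$$
By (4.2) and (4.3), its contribution is
$$
\lesssim a_1\mathcal D\|\theta\|_{H^{s+1}}\lesssim\epsilon_1^2\tau^{-(1+\delta)/2}\mathcal D .
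$$

We absorb the factors $\mathcal D$ by Young's inequality. For both weights this gives $\frac d{dt}\mathcal N^2\lesssim\epsilon_1^3\tau^{-1-\delta/4}$, and integration in time proves the claim. ∎

### 4.2. Decay estimates

**Proposition 4.2.** *Under (4.1), $\|\partial_1^j\theta\|_{H^6}\lesssim(\epsilon+\epsilon_1^2)\tau^{-(j+\delta)/2}$ for $0\le j\le3$.*

*Proof.* Since $|k|=d|\xi|^2$ and $d\le1$, we have
$$
|k|^ae^{-td^2}\lesssim|\xi|^{2a}(1+t)^{-a/2}\qquad(a\geq0). \tag{4.4}
$$
Put $\|g\|_Y=\big\||k|^{-\delta}|\xi|^{13}\hat g\big\|_{L^2}$. Then (4.4) gives
$$
\|\partial_1^je^{tU_2}g\|_{H^6}\lesssim(1+t)^{-(j+\delta)/2}\|g\|_Y\qquad(0\le j\le3). \tag{4.5}
$$
Because $\delta<\frac1p-\frac12$, the Hausdorff–Young and Hölder inequalities give $\|\theta_0\|_Y\lesssim\epsilon$.

Let $F=u\cdot\nabla\theta$. Interpolating in (4.1) and using the lower bound on $s$, we find
$$
\|\partial_1^j\theta\|_{H^{14}}\lesssim\epsilon_1\tau^{-(j+\delta)/2+\delta/8}\qquad(0\le j\le3).
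$$
Since $\delta<\frac12$, we have $\|F\|_Y\lesssim\|F\|_{H^{13}}+\|F\|_{L^1_{x_1}H^{13}_{x_2}}$. Each term of $F$ carries two horizontal derivatives. Hence
$$
\|F\|_Y\lesssim\|\partial_1\theta\|_{H^{14}}^2+\|\partial_1^2\theta\|_{H^{14}}\|\theta\|_{H^{14}}\lesssim\epsilon_1^2\tau^{-1-3\delta/4},
$$
and similarly
$$
\|\partial_1^{j-2}F\|_{H^{10}}\lesssim\epsilon_1^2\tau^{-j/2-3\delta/4}\qquad(j=2,3).
$$

In Duhamel's formula, (4.5) and the bound on $\|F\|_Y$ control the integral over $[0,t/2]$. They also control the integral over $[t/2,t]$ when $j\le1$. For $j=2,3$, we use (4.4) with $a=2$ to bound that integral by
$$
\int_{t/2}^t\frac{\|\partial_1^{j-2}F(t')\|_{H^{10}}}{1+t-t'}\,dt'\lesssim\epsilon_1^2\tau^{-j/2-3\delta/4}\log(2+t)\lesssim\epsilon_1^2\tau^{-(j+\delta)/2}.\qquad∎
$$

### 4.3. Proof of Theorem 1.2

Choose $C_0$ larger than four times the implicit constants in Propositions 4.1 and 4.2, and large enough that (4.1) holds strictly at $t=0$. Then choose $\epsilon_0$ small. The two propositions improve each inequality in (4.1) by a factor of two. The solution is global and continuous in $H^M$, so (4.1) holds for all $t\ge0$. ∎
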